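\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\title{Inapproximability of Canadian Traveler Problem Variants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the stochastic Canadian traveler problem (CTP), an agent crosses a graph $G$ whose edges are blocked at random, and learns the state of an edge only at its endpoints. Fried, Shimony, Benbassat and Wenner proved that minimizing the expected cost is PSPACE-complete, and raised the question of approximation.

We show that repeated CTP, in which the trip is made several times, is PSPACE-hard to approximate within $|G|^{\gamma}$ for a constant $\gamma>0$. The graph is undirected and its edges are independent. The same bound holds for a single trip with blocked vertices, with pairs of dependent edges, or with remote sensing, the last even on disjoint-path graphs. A linear ratio is easy to achieve in all these cases, so their approximability is determined up to the exponent. The proof uses the blockages as a random oracle, and needs no PCP theorem and no cryptographic assumption.

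For directed CTP with independent edges, we show PSPACE-hardness within $2^{|G|^{1-\delta}}$ for every $\delta>0$. The single-trip undirected problem with independent edges is not settled here.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the \emph{stochastic Canadian traveler problem} (CTP) \cite{PY} is an undirected graph $G$ with non-negative edge costs, a source $s$ and a target $t$. Each edge is blocked independently with a known probability, and keeps its state throughout. An agent starts at $s$ and sees the state of an edge when it visits one of its endpoints. The goal is a policy that reaches $t$ at minimum expected cost.

Several variants of this model have been studied. In \emph{repeated CTP} \cite{Rep}, a given number of agents travel from $s$ to $t$ one after another. They face the same blockages, share their observations, and minimize their total cost. In \emph{Sensing-CTP} \cite{BFS}, an agent at a vertex $v$ may learn the state of any edge $e$ for a given price $SC(v,e)$. In \emph{CTP-Dep} \cite{Zarchy,FSBW}, the edge states follow a Bayes network. \emph{Directed CTP} is a case of the stochastic shortest path problem with recourse \cite{PT}.

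Fried et al.\ \cite{FSBW} proved that CTP and directed CTP are PSPACE-complete. They also proved that Sensing-CTP is NP-hard on \emph{disjoint-path graphs}, which consist of $s$--$t$ paths meeting only at their ends. On these graphs CTP itself takes polynomial time \cite{BFS}, although it is NP-hard on series-parallel graphs \cite{ES}. The reductions in \cite{FSBW} separate the two answers by a tiny factor, except when the edges are both directed and dependent. Their paper therefore singles out approximation as an open problem; see also \cite{NK}.

The known general upper bound ignores the probabilities. The agent tries a shortest path not known to be blocked, and returns to $s$ when it fails. With $k$ uncertain edges, this costs at most $2k+1$ times the length of a shortest unblocked path \cite{Westphal}. It is thus a $(2k+1)$-approximation for every undirected variant in this paper. Polylogarithmic ratios are known for dependent edges when all scenarios are listed explicitly \cite{LHL}.

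We show that, for four undirected variants, the linear bound cannot be reduced below a fixed power. Write $|G|$ for the number of vertices and edges. Approximation within the following factors is PSPACE-hard, where $\gamma>0$ is an absolute constant and $\delta>0$ is arbitrary.

\begin{center}
\begin{tabular}{|l|c|l|}\hline
Variant & Factor & Proved in\\ \hline
Directed CTP, independent edges & $2^{|G|^{1-\delta}}$ & Theorem \ref{thm:dir}\\
Repeated CTP & $|G|^\gamma$ & Theorem \ref{thm:rep}\\
Undirected CTP-Dep, dependent pairs only & $|G|^\gamma$ & Corollary \ref{cor:dep}\\
CTP with independently blocked vertices & $|G|^\gamma$ & Corollary \ref{cor:vertex}\\
Sensing-CTP on disjoint-path graphs & $|G|^\gamma$ & Theorem \ref{thm:sense}\\ \hline
\end{tabular}
\end{center}

\noindent These bounds concern estimating the optimal cost. Corollary \ref{cor:policy} extends them to algorithms that choose the moves. We know of no published inapproximability result for these five problems. The method does not reach the basic single-trip problem, for a reason given in Section \ref{sec:disc}.

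PSPACE-hardness of approximation for stochastic problems is usually derived from interactive proofs or from the debate systems of Condon et al.\ \cite{CFLS}. The obstacle in an undirected graph is that moves can be undone. An agent allowed a polynomial overhead can see a random challenge, walk back, and change an earlier decision many times.

We overcome this by letting the blockages name each partial transcript of the interactive proof for PSPACE \cite{LFKN,Shamir,Shen}. The name also serves as the next challenge, so a changed message meets a fresh challenge. This is the Fiat--Shamir transformation \cite{FS}, and our analysis adapts the known arguments for its soundness with a random oracle \cite{BCS,CCH}. Choudhuri et al.\ \cite{CHK} applied that transformation to sum-check to obtain conditional hardness of PPAD. In our setting the oracle has polynomial size and is part of the problem's own randomness, so no assumption is needed.

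We start with directed CTP, which has a short separate proof. We then treat repeated CTP, and finally remote sensing.

\paragraph{Conventions.} An edge is \emph{sure} if it is never blocked, and \emph{uncertain} otherwise. A \emph{weather} is an assignment of states to all edges. Policies may be randomized, and must reach $t$ with probability $1$. Hardness within a factor $\alpha$ means that, given an instance and a number $C$, it is hard to distinguish optimal cost at most $C$ from optimal cost above $\alpha C$.

\section{Directed CTP is exponentially hard to approximate}\label{sec:dir}

\begin{theorem}\label{thm:dir}
For every $0<\delta<1$, directed CTP is PSPACE-hard to approximate within $2^{|G|^{1-\delta}}$. This holds even if every uncertain edge has blocking probability $1/2$ and every vertex has a sure path to $t$.
\end{theorem}

On such instances a shortest sure path is a $2^k$-approximation, since all uncertain edges are blocked with probability $2^{-k}$. The bound is therefore nearly tight. The proof works whether an edge is seen from both ends or only from its tail.

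\medskip\noindent\textsc{Proof.} We reduce from stochastic satisfiability \cite{Pap}. A \emph{stochastic formula} is a CNF formula $\varphi$ with $m$ clauses whose variables $x_1,\dots,x_n$ are each marked \emph{existential} or \emph{random}. The variables are set in order, the random ones by fair coins and the others by a player who sees the earlier values. The \emph{value} is the highest achievable probability of satisfying $\varphi$.

It is PSPACE-hard to distinguish value $1$ from value at most $1/2$. Indeed, PSPACE has public-coin interactive proofs with perfect completeness and soundness error $1/2$ \cite{Shamir,Shen}. The verifier's final test can be written in CNF using extra existential variables placed last.

Let $L=2n+m$, and choose $\epsilon=2^{-d}$ with $1/(32L^2)<\epsilon\le 1/(16L^2)$. We build a \emph{stage} with vertices $v_1,\dots,v_{n+1}$, a vertex for each literal and each clause, a vertex $z$, and an exit $o$. Its entry is $v_1$, and all its edges cost zero. It uses two gadgets.

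\begin{itemize}
\item A \emph{hazard} from $u$ to $w$ has a new vertex $g$, sure edges $(u,g)$ and $(g,o)$, and $d$ disjoint two-edge paths from $g$ to $w$. On each path the first edge is uncertain and the second is sure. With probability $\epsilon$ all $d$ paths are blocked. The hazard then \emph{fails}, and an agent at $g$ must exit.
\item A \emph{lottery} at $u$ is a path of $d$ uncertain edges from $u$ to $t$. Each of its vertices other than $t$ has a sure edge to $v_1$. With probability $\epsilon$ the whole path is unblocked, and the lottery \emph{wins}.
\end{itemize}

For existential $x_i$, there are hazards from $v_i$ to the literals $x_i$ and $\bar x_i$. For random $x_i$, there is an uncertain edge from $v_i$ to $x_i$ and a hazard from $v_i$ to $\bar x_i$. We regard a random variable as true when its edge is unblocked. Each literal of $x_i$ has sure edges to $v_{i+1}$ and to the clauses containing it. There is a lottery at each clause. Finally, $(v_{n+1},z)$ and $(z,o)$ are sure, and $(z,t)$ is uncertain.

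Let $F$ be the least probability with which a policy ends the stage at $o$ rather than at $t$. For a setting $y$ of the random variables, let $a(y)$ be $n$ minus the number of true random variables. Put
\[
F_0=\tfrac12-\tfrac{\epsilon}{2}\bigl(m-\mathbb{E}\,a(y)\bigr).
\]

\begin{claim}\label{clm:stage}
If the value is $1$, then $F\le F_0+\epsilon/16$. If the value is at most $1/2$, then $F\ge F_0+3\epsilon/16$.
\end{claim}

\begin{proof}
We may assume that the policy is deterministic, follows a lottery as far as possible on first visiting its clause, and takes $(z,t)$ when it can. For each gadget, draw in advance the states its edges would have given that it does not fail or win, and fix these draws. One independent event of probability $\epsilon$ remains for each gadget.

Given $y$, the \emph{quiet run} is the run in which none of these events occurs. Suppose it meets $a$ distinct hazards and $b$ distinct lotteries, so that $a+b\le L$. The actual run agrees with it until a gadget fails or wins. If the quiet run reaches $z$, the probability of reaching $t$ is
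\[
\tfrac12(1-\epsilon)^{a+b}+\sum_{i}\epsilon(1-\epsilon)^{i-1},
\]
where $i$ ranges over the positions of the lotteries among the $a+b$ gadgets. This is within $\epsilon^2L^2\le\epsilon/16$ of
\begin{equation}\label{eq:stage}
\tfrac12+\tfrac{\epsilon}{2}(b-a).
\end{equation}

If the value is $1$, follow a winning strategy. From each literal, visit all its clauses, returning through $v_1$ along edges already used. Then $a=a(y)$ and $b=m$, which gives the first bound.

Now take any policy. Set each existential $x_i$ according to the literal through which the quiet run first reaches $v_{i+1}$, or to false if it never does. This is a legal strategy, because later random variables cannot be seen before that moment.

A quiet run that reaches $z$ has $a\ge a(y)$ and $b\le m$. If both are equalities, it visits every clause and visits only literals of the assignment, so $\varphi$ is satisfied. Otherwise $b-a\le m-a(y)-1$. If the quiet run does not reach $z$, the probability of reaching $t$ is at most $\epsilon m\le1/16$. That is less than the value of \eqref{eq:stage} at $b-a=m-a(y)-1$.

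Hence, if the value is at most $1/2$, the policy reaches $t$ with probability at most $1-F_0-\epsilon/4+\epsilon/16$.
\end{proof}

Chain $\ell$ independent stages, joining each exit to the next entry by a sure zero-cost edge. Join the last exit to $t$ by a sure edge of cost $1$. No stage can be seen early or re-entered, so the optimal cost is $F^\ell$. Since $F_0+\epsilon/16\le1$, the two cases differ by a factor of at least $(1+\epsilon/8)^\ell\ge 2^{\epsilon\ell/8}$.

We have $|G|\le S\ell$ for some $S$ polynomial in $L$. Taking $\ell>(8S/\epsilon)^{1/\delta}$ makes the factor exceed $2^{|G|^{1-\delta}}$, and keeps the reduction polynomial. \qed

\section{Inapproximability of repeated CTP}\label{sec:rep}

The preceding proof depends on exits that cannot be undone. We now turn to undirected graphs.

\begin{theorem}\label{thm:rep}
There is a constant $\gamma>0$ such that repeated CTP, on undirected graphs with independent edges, is PSPACE-hard to approximate within $|G|^\gamma$. This holds even if the number of agents and all costs are integers bounded by $|G|$.
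\end{theorem}

Section \ref{sec:game} turns a quantified boolean formula into a game of collecting keys. Section \ref{sec:door} describes a gadget that is cheap to cross only with a key. The graph is assembled in Section \ref{sec:graph}, and the theorem is proved in Section \ref{sec:proof}.

\subsection{The Query Game}\label{sec:game}

A \emph{query game} has a set $X$ of questions, a set $Y$ of answers, and a probability $p$. A pair $(x,y)\in X\times Y$ is a \emph{key}. The game also has a directed graph $\Gamma$, possibly with parallel arcs, with some \emph{start nodes} and one other node called the \emph{goal}. Every arc is labeled by a key, and many arcs may share a label.

Each key is \emph{present} independently with probability $p$. A player asks questions adaptively. On asking $x$, the player learns which keys $(x,y)$ are present, and from then on \emph{owns} those keys and the arcs they label. The player \emph{wins} if some start node is joined to the goal by owned arcs, ignoring their directions.

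Let $\Phi$ be a quantified CNF formula in which every variable occurs at most three times. Deciding the truth of such formulas is PSPACE-hard (Appendix \ref{app:sum}). Let $N$ be the length of $\Phi$, which we may assume exceeds any fixed constant, and put
\[
T=4N^4,\qquad R=N^6 .
\]

\begin{claim}\label{clm:game}
From $\Phi$ one can construct in time $N^{O(1)}$ a query game, with $p$ a power of $1/2$, such that:
\begin{enumerate}
\item[(a)] If $\Phi$ is true, some player asks at most $T$ questions and, with probability at least $1-Te^{-N}$, owns a directed path of at most $T$ arcs from a start node to the goal.
\item[(b)] If $\Phi$ is false, every player who asks at most $R$ questions wins with probability at most $1/4$.
\end{enumerate}
\end{claim}

The proof is in Appendix \ref{app:game}. There, a question consists of the name of a partial transcript and the prover's next message. Its answer is both the next challenge and the name of the longer transcript. The graph $\Gamma$ is the state graph of a verifier that recovers the transcript by following names backwards. Part (b) places no limit on the player's computation.

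\subsection{Door Gadgets}\label{sec:door}

A \emph{door} with parameter $P$ has two terminals and a \emph{center} $c$. Each terminal $u$ is joined to $c$ by $PN$ \emph{lanes}. A lane is a path $(u,w,c)$ through its own \emph{lane vertex} $w$. The edge $(u,w)$ is sure and costs $1$. The edge $(w,c)$ costs zero and is unblocked with probability $1/P$.

Since $(1-1/P)^{PN}\le e^{-N}$, both terminals have an unblocked lane with probability at least $1-2e^{-N}$. One visit to $c$ reveals every lane, and afterwards such a door can be crossed at cost $2$. An agent without this information pays $1$ for each lane it inspects, and each inspection succeeds with probability $1/P$.

\subsection{CTP-graph Construction}\label{sec:graph}

Take the game of Claim \ref{clm:game}. For an integer $\Lambda\ge1$, let $P$ be the power of two with $4R\Lambda\le P<8R\Lambda$. The graph $H(\Lambda)$ has three parts.

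\begin{itemize}
\item The \emph{doors section} has a vertex for each node of $\Gamma$, with the goal identified with $t$. Each arc is replaced by a door with parameter $P$, which inherits the arc's label. Sure zero-cost edges join $s$ to the start nodes.
\item The \emph{questions section} has a vertex $[x]$ for each question, joined to $s$ by a sure edge of cost $\Lambda$. For each key $\kappa=(x,y)$ there is a vertex $[\kappa]$, joined to $[x]$ by a zero-cost edge that is unblocked with probability $p$. We regard $\kappa$ as present when this edge is unblocked.
\item The \emph{default edge} $(s,t)$ is sure and costs $R$.
\end{itemize}

A \emph{spoke} is a sure edge of cost $R$ from $[\kappa]$ to the center of a door labeled $\kappa$. Let $A$ be the number of arcs of $\Gamma$, and set $\Lambda=RA$. The instance $G_\Phi$ is $H(\Lambda)$ with all $A$ spokes added, and it has $\Lambda$ agents.

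We prove the lower bound in a form that also serves the corollaries.

\begin{claim}\label{clm:lower}
Let $\Phi$ be false. Consider any number of agents on $H(\Lambda)$, for any $\Lambda$, with or without spokes. Allow a visit to $[\kappa]$ to reveal all lanes of all doors labeled $\kappa$. Then under every policy, with probability at least $1/2$, either the total cost is at least $R\Lambda$ or every agent pays at least $R$.
\end{claim}

\begin{proof}
Regard $x$ as asked when $[x]$ is first visited. Call a door \emph{locked} while its label is not owned. A \emph{break-in} is an arrival at a lane vertex of a locked door whose lane is unblocked. Stop the process at the first break-in, or just before a move that would bring the total cost to $R\Lambda$ or more.

In the stopped process, no agent visits the center of a locked door or the vertex of an unowned key. To see this, consider the first such visit. A locked center is entered along an unblocked lane, which requires a break-in, or from the vertex of its unowned key. The vertex of an unowned key $(x,y)$ is entered from a locked center, or from $[x]$ along an unblocked edge, in which case the key is owned. Each case is a contradiction. Two bounds follow.

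First, the state of a lane of a locked door is unseen until its lane vertex is reached, and that vertex is reached from a terminal at cost $1$. There are fewer than $R\Lambda$ such inspections. Given the past, each succeeds with probability $1/P$. So a break-in has probability at most $R\Lambda/P\le1/4$.

Second, $[x]$ is first reached from $s$ at cost $\Lambda$, and the edges of its keys are unseen until then. The stopped process is therefore a player of the query game who asks fewer than $R$ questions. The lane states are independent of the keys and act as private coins. By Claim \ref{clm:game}(b), this player wins with probability at most $1/4$.

Thus with probability at least $1/2$ there is neither a break-in nor a win. Suppose that in this event the total cost is below $R\Lambda$ and some agent pays less than $R$. Then the process is never stopped, and this agent uses neither a spoke nor the default edge. After its last visit to $s$, it walks from a start node to $t$ within the doors section. It can pass between nodes of $\Gamma$ only through centers, and every visited center belongs to an owned arc. This is a win, a contradiction.
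\end{proof}

\subsection{Proof of Theorem \ref{thm:rep}}\label{sec:proof}

Suppose $\Phi$ is false. There are $\Lambda$ agents, so either alternative of Claim \ref{clm:lower} gives total cost at least $R\Lambda$. The optimal expected cost is at least $R\Lambda/2$.

Suppose $\Phi$ is true. The first agent acts as the player of Claim \ref{clm:game}(a). To ask $x$, it walks to $[x]$, goes out and back along every spoke of every present key $(x,y)$, and returns to $s$. The questions cost at most $2T\Lambda$ in total, and the spokes at most $2RA=2\Lambda$. The lanes of all owned doors are now known.

If the player has obtained its path, and each door on it has an unblocked lane at both terminals, then every agent follows this path at cost at most $2T$. Otherwise every agent takes the default edge. The lanes are independent of the keys, so the second case has probability at most $3Te^{-N}$. For large $N$, the expected total cost is at most
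\begin{equation}\label{eq:upper}
\Lambda\bigl(4T+2+3TRe^{-N}\bigr)\le 5T\Lambda .
\end{equation}

The ratio of the two bounds is $R/(10T)=N^2/40>N$. The graph is built in time $N^{O(1)}$, so $|G_\Phi|^\gamma\le N$ for an absolute constant $\gamma>0$. All costs, and the number of agents, are at most $\Lambda\le P\le|G_\Phi|$. \qed

\medskip
The many agents were needed only to make the spokes too expensive for travel. If the lanes can be seen from the key vertices in another way, one agent suffices. Throughout, we take $\gamma$ small enough that $|G|^\gamma\le N$ in each construction.

\begin{corollary}\label{cor:dep}
Undirected CTP-Dep is PSPACE-hard to approximate within $|G|^\gamma$, even if the only dependencies are disjoint pairs of edges that share their state.
\end{corollary}

\begin{proof}
Take $H(1)$ with one agent and no spokes. For each lane of a door labeled $\kappa$, attach to $[\kappa]$ a pendant edge that is blocked exactly when the lane is. The only effect is that a visit to $[\kappa]$ reveals these lanes. If $\Phi$ is false, Claim \ref{clm:lower} gives cost at least $R$ with probability at least $1/2$. If $\Phi$ is true, the policy above, without the walks along spokes, satisfies \eqref{eq:upper} with $\Lambda=1$.
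\end{proof}

In \emph{CTP with blocked vertices}, all edges are sure, vertices are blocked independently, and the agent sees the states of the neighbors of its position.

\begin{corollary}\label{cor:vertex}
CTP with blocked vertices is PSPACE-hard to approximate within $|G|^\gamma$.
\end{corollary}

\begin{proof}
In $H(1)$, subdivide each uncertain edge by a vertex that takes over its blocking probability. If the edge lies in a door labeled $\kappa$, join the new vertex to $[\kappa]$ by an edge of cost $R$. An agent that has paid less than $R$ has used none of these edges. Until then, its moves and observations are those allowed in Claim \ref{clm:lower}. The bounds of Corollary \ref{cor:dep} therefore apply.
\end{proof}

\section{Inapproximability of CTP with remote sensing}\label{sec:sense}

With remote sensing, the structure of $\Gamma$ can be placed entirely in the sensing costs. As in \cite{FSBW}, we use dead-end paths from whose tips certain edges can be sensed for free.

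\begin{theorem}\label{thm:sense}
Sensing-CTP is PSPACE-hard to approximate within $|G|^\gamma$, even on disjoint-path graphs with all sensing costs in $\{0,\infty\}$.
\end{theorem}

\noindent\textsc{Proof.} Take the game of Claim \ref{clm:game}, and let $P$ be the power of two with $4R\le P<8R$. The graph consists of a sure edge $(s,t)$ of cost $R$, and internally disjoint $s$--$t$ paths called \emph{legs}.

A leg begins with a sure edge of cost $1$. It continues through at most two uncertain zero-cost edges to a vertex called its \emph{station}, and ends with a sure edge to $t$. The legs are as follows.

\begin{center}
\begin{tabular}{|l|c|l|l|}\hline
For each & Legs & Probability that each uncertain & Station\\
 & & edge is unblocked & \\ \hline
question $x$ & $1$ & no uncertain edge & $x$-station\\
key $\kappa$ & $1$ & $p$ & $\kappa$-station\\
start node $u$ & $1$ & no uncertain edge & $u$-station\\
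arc $(u,u')$ & $P^2N$ & $1/P$ and $1/P$ & $u'$-station\\ \hline
\end{tabular}
\end{center}

\noindent The last edge of a leg costs zero if its station belongs to the goal, and $R$ otherwise. The following sensing actions are free, and all others have infinite cost.

\begin{itemize}
\item The $x$-station senses the uncertain edges on the legs of the keys $(x,y)$.
\item Every $u$-station senses the first uncertain edge on each leg of each arc leaving $u$.
\item The $\kappa$-station senses the second uncertain edge on each leg of each arc labeled $\kappa$.
\end{itemize}

The construction has size $N^{O(1)}$, and $R/(14T)>N$ for large $N$. The theorem thus follows from the next claim.

\begin{claim}\label{clm:sense}
If $\Phi$ is true, some policy has expected cost at most $7T$. If $\Phi$ is false, every policy pays at least $R$ with probability at least $1/2$.
\end{claim}

\begin{proof}
Regard a key as present when its leg is unblocked.

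Let $\Phi$ be true. The agent acts as the player of Claim \ref{clm:game}(a), asking $x$ by a round trip to the $x$-station. Once it has the player's directed path, it visits the stations of the keys on that path and of its start node. It then handles the arcs in order. For the arc $(u,u')$ it has already sensed both uncertain edges of every leg, so it can walk along an unblocked leg to a $u'$-station. From a station of the goal it proceeds to $t$.

An arc has no unblocked leg with probability $(1-P^{-2})^{P^2N}\le e^{-N}$. On any failure the agent takes the edge $(s,t)$. Each round trip costs $2$, so the expected cost is at most $6T+2+2TRe^{-N}\le7T$.

Let $\Phi$ be false. Stop the policy just before its cost would reach $R$. It has then entered fewer than $R$ legs, all from $s$. Regard $x$ as asked when the agent first enters the leg of $x$ or of a key $(x,y)$. The edges of these keys are unseen before then. We thus obtain a player who asks fewer than $R$ questions, and who wins with probability at most $1/4$.

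Consider a leg of an arc $(u,u')$ labeled $\kappa$. Call it \emph{premature} if, when it is first entered, either no $u$-station has been visited or the $\kappa$-station has not. One of its uncertain edges is then unseen, so it is unblocked with conditional probability at most $1/P$. Hence some premature leg is unblocked with probability at most $R/P\le1/4$.

Suppose no premature leg is unblocked. By induction on time, whenever a $u'$-station is visited, $u'$ is reachable from a start node along owned arcs. Reaching $t$ at cost below $R$ requires a station of the goal, and so implies a win. It therefore has probability at most $1/4+1/4$.
\end{proof}

This proves Theorem \ref{thm:sense}. \qed

\begin{corollary}\label{cor:half}
Theorems \ref{thm:rep} and \ref{thm:sense} hold even if every uncertain edge has cost zero and blocking probability $1/2$.
\end{corollary}

\begin{proof}
Each uncertain edge already costs zero and is unblocked with probability $2^{-d}$ for some $d=O(\log N)$. Replace it by a path of $d$ zero-cost edges of blocking probability $1/2$, with the same sensing costs. From either end, an agent can find at no cost whether the whole path is unblocked. Anything else it learns about the path can be simulated with private coins, so the optimal cost is unchanged.
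\end{proof}

The last corollary is proved in Appendix \ref{app:policy}.

\begin{corollary}\label{cor:policy}
Suppose a randomized algorithm chooses the actions online, in polynomial total time, and its expected cost is within the factor stated in one of Theorems \ref{thm:dir}--\ref{thm:sense} or Corollaries \ref{cor:dep}--\ref{cor:vertex}. Then $\mathrm{PSPACE}=\mathrm{BPP}$.
\end{corollary}

\section{Discussion}\label{sec:disc}

Unless $\mathrm{PSPACE}=\mathrm{BPP}$, the best efficient approximation ratio is $|G|^{\Theta(1)}$ for each of the four undirected variants. Our exponent is small, and we have not tried to optimize it. It is open whether any of these variants admits a ratio of $|G|^{1-\delta}$.

The main question left open is whether a fixed polynomial lower bound holds for a single trip in an undirected graph with independent edges. Our reductions depend on observing an edge from a place that gives no affordable access to it. In basic CTP, an agent that has seen an edge has stood at its endpoint, and can return there for no more than it has already paid. In $G_\Phi$, for example, a lone agent would take the default edge, which costs no more than one spoke. Corollaries \ref{cor:dep} and \ref{cor:vertex} show that a subpolynomial approximation for basic CTP, if there is one, would extend neither to blocked vertices nor to pairs of edges that fail together.

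Theorem \ref{thm:sense} uses sensing costs that depend on the agent's position. Our argument does not apply when every edge can be sensed from everywhere at the same price.

\appendix

\section{Proof of Claim \ref{clm:game}}\label{app:game}

\subsection{Transcripts}\label{app:sum}

To limit occurrences, replace the $r$ occurrences of a variable $x$ by new variables $x^1,\dots,x^r$, quantified existentially after all others. Add the clauses expressing $x\to x^1\to\dots\to x^r\to x$. This preserves truth, and each variable now occurs at most three times.

We recall the protocol of Shamir in the form given by Shen \cite{Shamir,Shen}. Let $Q$ be a prime with $24R^2N^2\le Q\le48R^2N^2$, and let $\mathbb F$ be the field with $Q$ elements. Let $x_1,\dots,x_n$ be the variables of $\Phi$ in order of quantification.

Form a list of operators as follows. For $i=1,\dots,n$, write the quantifier of $x_i$, followed by one \emph{linearization} for each of $x_1,\dots,x_i$. The list has $J=n(n+3)/2\le N^2$ entries. Let $i(j)$ be the index of the variable of the $j$th entry. For a univariate polynomial $g$ and $r\in\mathbb F$, put
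\[
O_j(g,r)=\begin{cases}
g(0)g(1)&\text{if entry $j$ is }\forall,\\
1-(1-g(0))(1-g(1))&\text{if entry $j$ is }\exists,\\
(1-r)g(0)+r\,g(1)&\text{if entry $j$ is a linearization.}
\end{cases}
\]

Define polynomials $f_J,\dots,f_0$ in $z=(z_1,\dots,z_n)$. Reading the literals $x_i$ and $\bar x_i$ as $z_i$ and $1-z_i$, let
\[
f_J(z)=\prod_{\text{clauses }C}\Bigl(1-\prod_{l\in C}(1-l)\Bigr),
\qquad
f_{j-1}(z)=O_j\bigl(h_{j,z},\,z_{i(j)}\bigr).
\]
Here $h_{j,z}$ is the univariate polynomial obtained from $f_j$ by fixing every coordinate except $i(j)$ as in $z$.

The polynomial $f_J$ has degree at most $3$ in each variable. A linearization makes its variable linear, raises no other degree, and preserves the values at boolean points. Each quantifier is applied to a multilinear polynomial, and gives degree at most $2$ in each variable. So every $h_{j,z}$ has degree at most $3$. Moreover, $f_0$ is the constant $1$ if $\Phi$ is true, and $0$ otherwise.

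A \emph{transcript} is a sequence $(g_1,b_1,\dots,g_J,b_J)$, where each $g_j$ has degree at most $3$ and $b_j\in\mathbb F$. Let $z^0=0$, and let $z^j$ be $z^{j-1}$ with coordinate $i(j)$ set to $b_j$. Let $v_0=1$ and $v_j=g_j(b_j)$. The transcript is \emph{accepting} if
\begin{equation}\label{eq:tests}
O_j\bigl(g_j,z^{j-1}_{i(j)}\bigr)=v_{j-1}\quad(1\le j\le J),
\qquad\text{and}\qquad v_J=f_J(z^J).
\end{equation}
Call $g_j$ \emph{honest} if $g_j=h_{j,z^{j-1}}$. If $\Phi$ is true and every $g_j$ is honest, then $v_j=f_j(z^j)$ for all $j$, and the transcript is accepting.

If $\Phi$ is false, every accepting transcript has a round $j$ with
\begin{equation}\label{eq:lucky}
g_j\ne h_{j,z^{j-1}}\qquad\text{and}\qquad g_j(b_j)=h_{j,z^{j-1}}(b_j).
\end{equation}
Indeed, $v_0\ne f_0(z^0)$ and $v_J=f_J(z^J)$. So some $j$ has $v_{j-1}\ne f_{j-1}(z^{j-1})$ and $v_j=f_j(z^j)$. By \eqref{eq:tests}, the first relation shows that $g_j$ is not honest. The second is the equality in \eqref{eq:lucky}.

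\subsection{The game}

The questions are the triples $(j,a,g)$ with $1\le j\le J$, $a\in\mathbb F$, and $g$ of degree at most $3$. The answers are the elements of $\mathbb F$. Let $p$ be the power of $1/2$ with $N\le pQ<2N$.

A \emph{chain} of length $j$ is a sequence of keys
\[
\kappa_i=\bigl((i,b_{i-1},g_i),\,b_i\bigr),\qquad i=1,\dots,j,
\]
where $b_0$ is arbitrary. We say that it \emph{ends in} $b_j$. It determines the first $j$ rounds of a transcript, and hence the point $z^j$.

The \emph{checker} is a deterministic procedure with an input $y\in\mathbb F$, meant to be the end of a chain of length $J$. It may make a \emph{look-up}: it presents a pair $(j,b)$ and receives a reply $(a,g)$. To \emph{read round $j$}, it starts with $b=y$ and looks up $(i,b)$ for $i=J,J-1,\dots,j$. After each look-up except the last, it replaces $b$ by the returned $a$. It takes the final $g$ and $b$ as $g_j$ and $b_j$.

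The checker tests the equations \eqref{eq:tests} one at a time, reading rounds afresh whenever it needs them, and accepts if all tests pass. The $j$th equation needs at most three reads: round $j$, round $j-1$, and the last earlier round that set coordinate $i(j)$. The final equation needs one read for $v_J$ and one for each occurrence of a literal. The value $f_J(z^J)$ is accumulated clause by clause in two running products.

Thus, whatever replies it gets, the checker makes at most $4N^2$ reads and at most $4N^4=T$ look-ups. Its memory consists of a constant number of field elements and polynomially bounded counters, including a count of its look-ups. It therefore has $N^{O(1)}$ states.

The nodes of $\Gamma$ are the goal and the states in which the checker is about to make a look-up. The start nodes are the first such states, one for each $y$. Consider a node that presents $(j,b)$. For each reply $(a,g)$ it has an arc labeled $((j,a,g),b)$. This arc leads to the state of the next look-up, or to the goal if the checker accepts first. It is omitted if the checker rejects first. The whole game can be written down in time $N^{O(1)}$.

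\subsection{Proof of part (a)}

Put $b_0=0$. For $j=1,\dots,J$, the player asks $(j,b_{j-1},g_j)$ with $g_j$ honest, and lets $b_j$ be the least answer whose key is present. These $J\le T$ questions are distinct. Each has no present key with probability $(1-p)^Q\le e^{-N}$.

If no question fails in this way, the player owns a chain with an accepting transcript. Run the checker on $y=b_J$ and reply from this chain. The run is a directed path of at most $T$ owned arcs from a start node to the goal.

\subsection{Proof of part (b)}

By averaging, we may assume that the player is deterministic and repeats no question. When a question $(j,a,g)$ is asked, we declare some answers \emph{forbidden}. The play is \emph{clean} as long as no question has had a present key with a forbidden answer. While the play is clean, the forbidden answers are:
\begin{enumerate}
\item[(i)] the answers of all keys already owned;
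\item[(ii)] the middle entries of all questions asked so far, including this one;
\item[(iii)] the roots of $g-h_{j,z^{j-1}}$, provided that the player owns a chain of length $j-1$ ending in $a$, with point $z^{j-1}$, and that this polynomial is nonzero. For $j=1$ we use the empty chain and $z^0$.
\end{enumerate}
By (i), distinct owned keys have distinct answers in a clean play. So the chain in (iii) is unique, and (iii) forbids at most three answers.

The forbidden set is determined before the keys of the new question are seen. Each question yields $pQ<2N$ keys in expectation, so the forbidden set has expected size at most $2NR+R+3\le3NR$. A union bound over the questions shows that the play is not clean with probability at most
\[
R\cdot p\cdot 3NR\le\frac{6R^2N^2}{Q}\le\frac14 .
\]

It remains to show that a clean play does not win when $\Phi$ is false. Suppose it does.

All arcs leaving a node have distinct labels with the same answer. Hence each node has at most one owned outgoing arc, and the goal has none. Consider the set of nodes that have a directed owned path to the goal. Every owned arc has both ends in this set or neither. A win therefore puts a start node in the set, and gives an accepting run of the checker whose replies all come from owned keys.

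A look-up has at most one owned reply, so all reads in this run follow one chain $\kappa_1,\dots,\kappa_J$ of owned keys. The transcript of this chain is accepting. Let $j$ be a round satisfying \eqref{eq:lucky}.

For every $i<J$, the question of $\kappa_i$ was asked before that of $\kappa_{i+1}$. Otherwise $b_i$, the middle entry of the latter, would have been forbidden by (ii). So the player already owned $\kappa_1,\dots,\kappa_{j-1}$ when it asked $(j,b_{j-1},g_j)$. By \eqref{eq:lucky}, the answer $b_j$ was then forbidden by (iii). This contradicts cleanness. \qed

\section{Proof of Corollary \ref{cor:policy}}\label{app:policy}

Consider first the undirected constructions, with $\Lambda=1$ in the single-agent cases. If $\Phi$ is false, every algorithm pays at least $R\Lambda$ with probability at least $1/2$. If $\Phi$ is true, an algorithm with ratio $|G|^\gamma\le N$ has expected cost at most $7NT\Lambda$. By Markov's inequality, it pays $R\Lambda$ or more with probability at most $28/N$. Running it on sampled weathers distinguishes the two cases.

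In Theorem \ref{thm:dir} the cost is paid with exponentially small probability, so we sample one stage at a time. Enlarge $\ell$ so that $|G|^{1-\delta}\le\epsilon\ell/100$. Let $\sigma$ be a state of the algorithm on entering a stage, and let $F(\sigma)$ be its probability of reaching that stage's exit. Reaching $t$ instead requires a winning lottery or an unblocked edge $(z,t)$, so $F(\sigma)\ge1/4$.

Let $\sigma_1$ be the initial state. Generate $\sigma_{j+1}$ by rerunning stage $j$ from $\sigma_j$, with fresh coins and fresh edge states, until the exit is reached. This takes at most four tries in expectation. By Jensen's inequality, the expected cost of the algorithm satisfies
\[
\mathbb E\prod_{j=1}^{\ell}F(\sigma_j)\ \ge\ \exp\Bigl(\sum_{j=1}^{\ell}\mathbb E\ln F(\sigma_j)\Bigr).
\]

Put $F_1=F_0+\epsilon/16$, and suppose the formula has value $1$. The expected cost is then at most $2^{\epsilon\ell/100}F_1^\ell$. For uniformly random $j$, the non-negative variable $Z=\ln(4F(\sigma_j))$ thus has mean at most $\ln(4F_1)+\epsilon/100$. If $F(\sigma_j)>F_1+\epsilon/16$, then $Z>\ln(4F_1)+\epsilon/32$. Since $\ln(4F_1)\le\ln4$, Markov's inequality gives
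\[
\Pr\bigl[F(\sigma_j)\le F_1+\epsilon/16\bigr]\ge\epsilon/100 .
\]
If instead the value is at most $1/2$, Claim \ref{clm:stage} gives $F(\sigma)\ge F_1+\epsilon/8$ for every state. Sampling $O(1/\epsilon)$ states, and estimating each $F(\sigma)$ to within $\epsilon/40$, distinguishes the cases with bounded error in polynomial time. \qed

\begin{thebibliography}{99}

\bibitem{PY} C.~H. Papadimitriou, M.~Yannakakis, Shortest paths without a map, Theoretical Computer Science 84 (1991) 127--150.

\bibitem{Rep} Z.~Bnaya, A.~Felner, D.~Fried, O.~Maksin, S.~E. Shimony, Repeated-task Canadian traveler problem, in: Symposium on Combinatorial Search, 2011.

\bibitem{BFS} Z.~Bnaya, A.~Felner, S.~E. Shimony, Canadian traveler problem with remote sensing, in: IJCAI, 2009.

\bibitem{Zarchy} D.~Zarchy, Theoretical and experimental analysis of the Canadian traveler problem, M.Sc. thesis, Ben-Gurion University, arXiv:1702.07001.

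\bibitem{FSBW} D.~Fried, S.~E. Shimony, A.~Benbassat, C.~Wenner, Complexity of Canadian traveler problem variants, Theoretical Computer Science 487 (2013) 1--16, arXiv:1207.4710.

\bibitem{PT} G.~H. Polychronopoulos, J.~N. Tsitsiklis, Stochastic shortest path problems with recourse, Networks 27 (1996) 133--143.

\bibitem{ES} M.~van Ee, R.~Sitters, Approximation and complexity of multi-target graph search and the Canadian traveler problem, Theoretical Computer Science 732 (2018) 14--25.

\bibitem{NK} E.~Nikolova, D.~R. Karger, Route planning under uncertainty: the Canadian traveller problem, in: AAAI, 2008.

\bibitem{Westphal} S.~Westphal, A note on the $k$-Canadian traveller problem, Information Processing Letters 106 (2008) 87--89.

\bibitem{LHL} Z.~W. Lim, D.~Hsu, W.~S. Lee, Shortest path under uncertainty: exploration versus exploitation, in: UAI, 2017.

\bibitem{CFLS} A.~Condon, J.~Feigenbaum, C.~Lund, P.~Shor, Random debaters and the hardness of approximating stochastic functions, SIAM Journal on Computing 26 (1997) 369--400.

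\bibitem{LFKN} C.~Lund, L.~Fortnow, H.~Karloff, N.~Nisan, Algebraic methods for interactive proof systems, Journal of the ACM 39 (1992) 859--868.

\bibitem{Shamir} A.~Shamir, IP = PSPACE, Journal of the ACM 39 (1992) 869--877.

\bibitem{Shen} A.~Shen, IP = PSPACE: simplified proof, Journal of the ACM 39 (1992) 878--880.

\bibitem{FS} A.~Fiat, A.~Shamir, How to prove yourself: practical solutions to identification and signature problems, in: CRYPTO, 1986.

\bibitem{BCS} E.~Ben-Sasson, A.~Chiesa, N.~Spooner, Interactive oracle proofs, in: TCC, 2016.

\bibitem{CCH} R.~Canetti, Y.~Chen, J.~Holmgren, A.~Lombardi, G.~N. Rothblum, R.~D. Rothblum, D.~Wichs, Fiat--Shamir: from practice to theory, in: STOC, 2019.

\bibitem{CHK} A.~R. Choudhuri, P.~Hub\'a\v{c}ek, C.~Kamath, K.~Pietrzak, A.~Rosen, G.~N. Rothblum, Finding a Nash equilibrium is no easier than breaking Fiat--Shamir, in: STOC, 2019.

\bibitem{Pap} C.~H. Papadimitriou, Games against nature, Journal of Computer and System Sciences 31 (1985) 288--301.

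\end{thebibliography}

\end{document}
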